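\documentclass[11pt]{article}

\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=blue]{hyperref}
\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{defn}{\begin{dfn} \rm }{\end{dfn}}
\newenvironment{rmk}{\begin{remark} \rm }{\hfill $\Box$ \end{remark}}
\newenvironment{prf}{\noindent {\it Proof:} \ }{\hfill $\Box$\medskip}

\newcommand\od{\mathrm{d}}
\newcommand\ad{\mathrm{ad}}
\newcommand\p{\partial}
\newcommand\ld{\lambda}
\newcommand\Ld{\Lambda}
\newcommand\gm{\gamma}
\newcommand\om{\omega}
\newcommand\dt{\delta}
\newcommand\Ta{\Theta}
\newcommand\sL{\mathscr{L}}
\newcommand\sE{\mathscr{E}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fb{\mathfrak{b}}
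\newcommand\fn{\mathfrak{n}}
\newcommand\fm{\mathfrak{m}}
\newcommand\cH{\mathcal{H}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\bt{\mathbf{t}}
\newcommand\Id{\mathrm{Id}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Toeplitz operators, string equation and a short proof of the Cafasso--Wu formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cafasso and Wu proved that, for every untwisted affine Kac--Moody algebra, the topological tau function of the Drinfeld--Sokolov hierarchy is a power of a Fredholm determinant whose symbol is fixed by a reduced string equation. We give a short self-contained proof. The string equation for the determinant follows from the fact that a polynomial has no residue, and uniqueness follows by comparing two dressing operators along the first flow. Virasoro symmetries, Hamiltonian densities and Grassmannians are not needed.
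\end{abstract}

\tableofcontents

\section{Introduction}

By the conjecture of Witten \cite{Witten}, proved by Kontsevich \cite{Kontsevich}, the intersection numbers of $\psi$-classes on $\overline{\mathcal M}_{g,n}$ are generated by the logarithm of a KdV tau function, and one linear constraint, the string equation, distinguishes this tau function from all the others. The same picture holds for the hierarchies that Drinfeld and Sokolov \cite{DS} attached to untwisted affine Kac--Moody algebras. The tau function that satisfies the string equation is called \emph{topological}. It generates the $r$-spin and Fan--Jarvis--Ruan--Witten invariants in the ADE cases \cite{FSZ,FJR}, and their invariant sectors in the BCFG cases \cite{LRZ}.

A formula covering all these cases was found by Cafasso and Wu \cite[Theorem~4.1]{CW}. In the notation recalled below it reads
\begin{equation}\label{intro1}
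\log\tau^{\mathrm{top}}=\kappa\log\det\big(\Id-H(J_\gm)\widetilde H(J_\gm^{-1})\big),
\qquad J_\gm=\exp\Big(-\sum_j t_j\Ld_j\Big)\gm,
\end{equation}
where $H$ and $\widetilde H$ are block Hankel matrices and $\gm$ is the unique solution of the \emph{reduced string equation}
\begin{equation}\label{intro2}
\gm^{-1}\Big(\frac{\od}{\od z}+\frac{\rho}{hz}-\Ld_1\Big)\gm=\frac{\od}{\od z}-\Ld_1 .
\end{equation}

Their proof rests on two earlier papers. The determinant is identified with a Sato--Segal--Wilson tau function, and then with a Drinfeld--Sokolov one by carrying the analytic results of \cite{CW1} over to formal series. The theory of Virasoro symmetries in \cite{Wu} converts the string equation into an equation for the dressing operator. To arrive at \eqref{intro2}, one further shows that the potential of the Lax operator vanishes at $\bt=0$. This uses the homogeneity of the Hamiltonian densities and the expression of the dressing operator through derivatives of $\log\tau$, both again from \cite{Wu}. Finally, \eqref{intro2} is solved by a recursion with four cases.

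Several of these steps have been revisited. Cafasso, Gavrylenko and Lisovyy \cite{CGL} gave a short operator proof of Widom's formula \cite{Widom} for the derivative of such a determinant. Bertola, Dubrovin and Yang \cite{BDY} treated the topological solution by matrix resolvents. Liu, Wu and Zhang \cite{LWZ} obtained it from an initial value problem, with data on the $t_1$-axis read off from the string equation. More recently Luu \cite{Luu} applied the uniqueness result of \cite{CW} to the operator $\od/\od z+\Ld$, and outlined an algorithm meant to avoid the tau function arguments behind it.

Our objective is a proof of \eqref{intro1} that uses only the classical structure of the principal Heisenberg subalgebra. We start from the same definitions as \cite{CW} and prove the same theorem, including the existence and uniqueness of $\gm$ and of $\tau^{\mathrm{top}}$ (Theorem~\ref{mainthm}). The saving comes from reversing the argument. Instead of deducing \eqref{intro2} from the string equation, we deduce the string equation from \eqref{intro2}, which takes one residue. We then compare two solutions of the string equation with each other, which takes one induction and requires no knowledge of their initial values. The uniqueness of $\gm$ comes as a consequence.

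The paper is organized as follows.
\begin{itemize}
\item In the second section we define the determinant and differentiate it. Lemma~\ref{lem-det} is a formal case of Widom's formula, proved in the spirit of \cite{CGL}. Since we expand in the times, all traces are finite sums and no estimates are required.
\item The third section constructs a topological solution. We use the standard factorization method (see \cite{HM,TU}), and solve \eqref{intro2} by the normal form argument of \cite{DS}, applied in the variable $z$. The residue computation in Proposition~\ref{prp-string} is an elementary version of the Sugawara construction. The principle that an invariant connection yields the string equation goes back to Kac and Schwarz \cite{KS}, and was developed for general groups by Safronov \cite{Safronov}.
\item The fourth section contains the comparison argument and the main theorem. The restriction to the $t_1$-axis is as in \cite{CW,LWZ}, but we have not seen the comparison itself elsewhere.
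\item The fifth section illustrates the construction in the $A_1$ case.
\end{itemize}

\section{Formal loops and Toeplitz operators}

\subsection{The Fredholm determinant}

Let $\bt=(t_j)$ be a countable family of variables and put $\p_j=\p/\p t_j$. For a vector space $V$, we write $V[[\bt]]$ for the space of formal sums of monomials in $\bt$ with coefficients in $V$. A \emph{loop} is an element $\varphi=\sum_k\varphi_kz^k$ of the algebra $\mathfrak{gl}_n((z^{-1}))[[\bt]]$. A prime denotes $\od/\od z$, and $\res\varphi=\varphi_{-1}$. The block Toeplitz and Hankel matrices of a loop are
\[
T(\varphi)=(\varphi_{r-s})_{r,s\ge0},\qquad
H(\varphi)=(\varphi_{r+s+1})_{r,s\ge0},\qquad
\widetilde H(\varphi)=(\varphi_{-r-s-1})_{r,s\ge0}.
\]
Splitting the sum $\sum_k\varphi_{r-k}\psi_{k-s}$ into the ranges $k\ge0$ and $k<0$ gives
\begin{equation}\label{TH}
T(\varphi\psi)=T(\varphi)T(\psi)+H(\varphi)\widetilde H(\psi).
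\end{equation}
The last term vanishes if $\varphi$ has no positive powers of $z$, or if $\psi$ has no negative ones.

Let $\mathcal A$ be the algebra of series in $\bt$ whose coefficients are matrices with finitely many nonzero entries in each column. Let $\mathcal I$ be the two-sided ideal of series whose coefficients have finitely many nonzero rows. Then $T(\varphi)\in\mathcal A$ and $H(\varphi)\widetilde H(\psi)\in\mathcal I$. The trace $\Tr:\mathcal I\to\C[[\bt]]$ is defined and vanishes on $[\mathcal I,\mathcal A]$, because for each monomial the sums involved are finite. For $K\in\mathcal I$ with $K|_{\bt=0}=0$ we set
\[
\log\det(\Id-K)=-\sum_{m\ge1}\frac1m\Tr K^m .
\]
The coefficient of a given monomial does not change when $K$ is replaced by a sufficiently large upper-left block, so this is the usual limit of finite determinants. Termwise differentiation gives $\p_j\log\det D=\Tr(\p_jD\,D^{-1})$ for $D=\Id-K$.

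In particular, if $J$ is a loop with $J|_{\bt=0}=\Id+\mathcal O(z^{-1})$, then $J$ is invertible, $H(J)$ vanishes at $\bt=0$, and we may define
\[
Z(J):=\det\big(\Id-H(J)\widetilde H(J^{-1})\big)=\det\big(T(J)T(J^{-1})\big).
\]

\subsection{A differentiation formula}

\begin{lem}\label{lem-det}
Let $J$, $\Ta$ and $\Ld$ be loops such that $J|_{\bt=0}$ and $\Ta$ are $\Id+\mathcal O(z^{-1})$, while $\Ta J$ and $\Ld$ have no negative powers of $z$. If $\p_jJ=-\Ld J$, then
\[
\p_j\log Z(J)=-\res\tr(\Ld\Ta^{-1}\Ta').
\]
\end{lem}
\begin{prf}
Put $D=T(J)T(J^{-1})$ and $R=H(\Ld\Ta^{-1})\widetilde H(\Ta)$. By \eqref{TH} we have $T(J^{-1}\Ld)=T(J^{-1})T(\Ld)$ and
\[
T(\Ld J)=T(\Ld\Ta^{-1})T(\Ta J)=T(\Ld\Ta^{-1})T(\Ta)T(J)=\big(T(\Ld)-R\big)T(J).
\]
Therefore $\p_jD=\big(R-T(\Ld)\big)D+D\,T(\Ld)$, that is,
\[
\p_jD\,D^{-1}=R+\big[D-\Id,\;T(\Ld)D^{-1}\big].
\]
The commutator has trace zero since $D-\Id\in\mathcal I$, and
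\[
\Tr R=\sum_{k\ge1}k\tr\big((\Ld\Ta^{-1})_k\,\Ta_{-k}\big)=-\res\tr(\Ld\Ta^{-1}\Ta').
\]
\end{prf}

\section{The string equation of a Drinfeld--Sokolov hierarchy}

\subsection{Preliminaries on affine Kac--Moody algebras}

Let $\mathring\fg$ be a complex simple Lie algebra of rank $\ell$ and Coxeter number $h$. Fix any faithful matrix realization $\mathring\fg\subset\mathfrak{gl}_n$, and let $\kappa$ be the constant for which $(X\mid Y)=\kappa\tr(XY)$ is the standard invariant form. We work in the loop algebra
\[
L=\mathring\fg((z^{-1}))=L_+\oplus L_-,\qquad L_+=\mathring\fg[z],\quad L_-=z^{-1}\mathring\fg[[z^{-1}]],
\]
with projections $X\mapsto X_\pm$ and invariant form $\la X,Y\ra=\res(X\mid Y)$. The (completed) untwisted affine algebra is the central extension $\fg=L\oplus\C c$ with cocycle $\la X',Y\ra$. Brackets and conjugations are taken in $L$ unless we say otherwise.

Let $E_1,\dots,E_\ell$ be root vectors for the simple roots and $E_0$ one for the lowest root. Let $\rho$ be the element of the Cartan subalgebra with $[\rho,E_i]=E_i$ for $i\ge1$, and set
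\[
d=\frac{\od}{\od z},\qquad \nabla=d+\frac{\rho}{hz}.
\]
These are the operators $d_{-1}$ and $d'_{-1}$ of \cite{CW}. From now on \emph{degree} means principal degree: the subspace $L^k$ of degree $k$ is defined by $[\nabla,X]=\frac{k}{hz}X$, and $X^{(k)}$ is the component of $X$ in $L^k$. Thus $z$ has degree $h$, and $\la L^i,L^j\ra=0$ unless $i+j=-h$. The degrees in $\mathring\fg$ range from $1-h$ to $h-1$, so
\[
L^{\ge0}\subset L_+,\qquad L^{\le-h}\subset L_-\subset L^{<0}.
\]
The subspaces $\fb=L_+\cap L^{\le0}$ and $\fn=L_+\cap L^{<0}$ are the negative Borel subalgebra of $\mathring\fg$ and its nilradical.

Let $\Ld_1=\nu\,(zE_0+E_1+\dots+E_\ell)$, where $\nu\ne0$ is a normalization constant, and let $\cH$ be the centralizer of $\Ld_1$ in $L$. We use the following classical facts \cite{Kostant,Kac,DS}, which already enter the definition of the hierarchy. The subalgebra $\cH$ is abelian, and
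\begin{equation}\label{dec}
L=\cH\oplus[\Ld_1,L].
\end{equation}
It has a topological basis $\Ld_j\in L^j$ indexed by $\sE=\{m_1,\dots,m_\ell\}+h\Z$, where $0<m_a<h$ are the exponents of $\mathring\fg$. As in \cite{CW,Wu}, the basis is normalized by
\begin{equation}\label{norm}
\Ld_{j+h}=z\Ld_j,\qquad \la\Ld_i',\Ld_j\ra=i\,\dt_{i,-j}.
\end{equation}
In type $D_\ell$ with $\ell$ even, the two copies of a double exponent are distinct indices, and the maps $j\mapsto-j$ and $j\mapsto j+h$ preserve each copy.

Since $[\rho/z,\Ld_i]$ is orthogonal to $\cH$, the relations \eqref{norm} give
\begin{equation}\label{heis}
[\nabla,\Ld_j]=\frac jh\Ld_{j-h},\qquad \la\Ld_i,\Ld_j\ra=h\,\dt_{i+h,-j}.
\end{equation}
We only exponentiate elements of $L^{<0}[[\bt]]$, or elements of $L[[\bt]]$ that vanish at $\bt=0$. In either case the exponential and Campbell--Hausdorff series converge formally. As $[\nabla,\cH]\subset\cH$, we have
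\begin{equation}\label{conj}
e^{-S}(\nabla-\Ld_1)e^{S}=\nabla-\Ld_1+[\nabla,S]\qquad\text{for $S$ with values in }\cH .
\end{equation}

The next lemma is essentially contained in \cite{Kostant}.

\begin{lem}\label{lem-b}
If $Y\in L$ and $[\Ld_1,Y]\in\fb$, then $Y\in\fn+\cH$.
\end{lem}
\begin{prf}
By \eqref{norm}, an element of $\cH$ that does not depend on $z$ is zero. Hence $\ad_{\Ld_1}$ maps $\fn$ injectively into $\fb$, with image of codimension $\ell$. The $\ell$ linear forms $\la\Ld_j,\cdot\,\ra$ with $-h<j<0$ vanish on $[\Ld_1,L]$, and they are independent on $\fb$. Indeed, a linear combination of these $\Ld_j$ has the form $X_0+z^{-1}X_1$ with $X_0\in\fn$ and $X_1\in\mathring\fg\cap L^{>0}$. If it is orthogonal to $\fb$, then $X_1=0$, so it does not depend on $z$ and vanishes. Comparing dimensions, we get $\fb\cap[\Ld_1,L]=[\Ld_1,\fn]$.
\end{prf}

\subsection{Dressing operators and tau functions}

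The times are now $\bt=(t_j)_{j\in\sE_{>0}}$. We take the definition of the tau function from \cite[Definition~3.3]{CW}.

\begin{defn}
A \emph{solution} of the Drinfeld--Sokolov hierarchy is an element $\Ta\in\exp(L_-[[\bt]])$ such that
\begin{equation}\label{DS}
\p_j\Ta=(\Ta\Ld_j\Ta^{-1})_-\,\Ta,\qquad j\in\sE_{>0}.
\end{equation}
Its \emph{tau function}, normalized by $\tau(0)=1$, is given by
\begin{equation}\label{tau}
\p_j\log\tau=\om_j(\Ta):=-(\Ta\Ld_j\Ta^{-1})_c,
\end{equation}
where the conjugation is performed in $\fg$ and the subscript denotes the coefficient of $c$.
\end{defn}

In terms of $L$ alone,
\begin{equation}\label{om}
\om_j(\Ta)=-\la\Ta^{-1}\Ta',\Ld_j\ra,
\end{equation}
since for $\Ta=e^{sX}$ both sides vanish at $s=0$ and have $s$-derivative $-\la X',\Ta\Ld_j\Ta^{-1}\ra$. By \eqref{DS}, the Lax operator of a solution satisfies
\begin{equation}\label{Lax}
\sL:=\Ta(\p_1+\Ld_1)\Ta^{-1}=\p_1+(\Ta\Ld_1\Ta^{-1})_+\in\p_1+\Ld_1+\fb[[\bt]].
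\end{equation}

For $\gm\in\exp L_-$ we put
\[
g=\exp\Big(\sum_{j\in\sE_{>0}}t_j\Ld_j\Big),\qquad J_\gm=g^{-1}\gm .
\]

\begin{prp}\label{prp-tau}
For each $\gm\in\exp L_-$ there is exactly one solution $\Ta$ with $\Ta|_{\bt=0}=\gm^{-1}$. It satisfies $\Ta J_\gm=e^B$ for some $B\in L_+[[\bt]]$ vanishing at $\bt=0$, and its tau function is given by $\log\tau=\kappa\log Z(J_\gm)$.
\end{prp}
\begin{prf}
The equations \eqref{DS} determine the Taylor coefficients of $\Ta$ recursively from $\Ta|_{\bt=0}$, which gives uniqueness. For existence, write $\gm^{-1}g^{-1}\gm=e^X$, where $X\in L[[\bt]]$ vanishes at $\bt=0$. The equation $e^X=e^Ve^B$ reads $V+B=X-\frac12[V,B]-\cdots$. We solve it order by order in $\bt$, with $V\in L_-[[\bt]]$ and $B\in L_+[[\bt]]$ vanishing at $\bt=0$. Then $\Ta=e^{-V}\gm^{-1}$ satisfies $\Ta J_\gm=e^B$. Since $\p_jJ_\gm=-\Ld_jJ_\gm$, differentiation gives
\[
\p_j\Ta\,\Ta^{-1}-\Ta\Ld_j\Ta^{-1}=(\p_je^B)e^{-B}\in L_+[[\bt]],
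\]
and the projection of this relation to $L_-$ is \eqref{DS}. Finally, $\kappa\,\p_j\log Z(J_\gm)=\om_j(\Ta)$ by Lemma~\ref{lem-det} and \eqref{om}.
\end{prf}

\subsection{From the reduced equation to the string equation}

A solution and its tau function are called \emph{topological} if they satisfy the string equation
\begin{equation}\label{string}
\sum_{j\in\sE_{>0}}\Big(\frac{j+h}{h}t_{j+h}-\dt_{j,1}\Big)\p_j\log\tau
+\frac1{2h}\sum_{\substack{i,j\in\sE_{>0}\\ i+j=h}}ij\,t_it_j=0 .
\end{equation}
In the present notation, the reduced string equation for $\gm\in\exp L_-$ is
\begin{equation}\label{red}
\gm^{-1}(\nabla-\Ld_1)\gm=d-\Ld_1 .
\end{equation}

\begin{prp}\label{prp-gm}
Equation \eqref{red} has a solution of the form
\begin{equation}\label{gamma}
\gm=\exp\Big(-\sum_{i\ge1}Y_{-i(h+1)}\Big),\qquad Y_{-i(h+1)}\in L^{-i(h+1)}\subset L_- .
\end{equation}
\end{prp}
\begin{prf}
Consider an operator $\nabla-\Ld_1+Q$ with $Q\in L^{<0}$. Conjugation by $e^U$, where $U\in L^{-k}$ and $k\ge2$, adds to $Q$ the term $[\Ld_1,U]$ and terms of degree less than $1-k$. By \eqref{dec} we can choose $U$ so that the new $Q^{(1-k)}$ lies in $\cH$.

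We start from $d-\Ld_1$, for which $Q=-\rho/(hz)$, and do this successively for $k=h+1,\,2(h+1),\dots$. The degrees of $\nabla$, $\Ld_1$ and $\rho/z$ are congruent to $1$ modulo $h+1$, so no other degrees ever appear in $Q$. The product $u$ of the conjugating factors converges, and
\[
u(d-\Ld_1)u^{-1}=\nabla-\Ld_1+Q,
\]
where $Q\in\cH$ has components of degrees $-h-i(h+1)$ with $i\ge0$. The value $i=0$ does not occur, because $-h\notin\sE$. By \eqref{heis}, therefore, $Q=[\nabla,S]$ for some $S\in\cH$ with components of degrees $-i(h+1)$, $i\ge1$. By \eqref{conj}, $\gm=e^Su$ solves \eqref{red}, and it has the form \eqref{gamma}.
\end{prf}

\begin{prp}\label{prp-string}
If $\gm\in\exp L_-$ satisfies \eqref{red}, then the solution $\Ta$ with $\Ta|_{\bt=0}=\gm^{-1}$ is topological.
\end{prp}
\begin{prf}
By \eqref{heis} and \eqref{conj} we have $g^{-1}(\nabla-\Ld_1)g=d+C$, where
\[
C=\frac{\rho}{hz}+\sum_{j\in\sE,\ j>-h}a_j\Ld_j,\qquad a_j=\frac{j+h}{h}t_{j+h}-\dt_{j,1}.
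\]
Put $A=\Ta^{-1}\Ta'$. Conjugating \eqref{red} by $e^B=\Ta g^{-1}\gm$, we find
\[
e^B(d-\Ld_1)e^{-B}=\Ta(d+C)\Ta^{-1}=d+M,\qquad M:=\Ta(C-A)\Ta^{-1}.
\]
The left-hand side shows that $M\in L_+[[\bt]]$. Hence $(M\mid M)$ has no residue, and
\[
\la C-A,C-A\ra=\la M,M\ra=0 .
\]
Since $A=\mathcal O(z^{-2})$, it is orthogonal to itself, to $\rho/z$ and to the $\Ld_j$ with $j<0$. For reasons of degree, $\rho/z$ is orthogonal to itself and to every $\Ld_j$. By \eqref{om} and \eqref{heis}, what remains is
\[
0=\frac12\la C-A,C-A\ra=\sum_{j>0}a_j\,\p_j\log\tau+\frac h2\sum_{-h<j<0}a_j\,a_{-h-j},
\]
and this is \eqref{string}.
\end{prf}

\section{The topological solution}

\subsection{Uniqueness}

\begin{prp}\label{prp-unique}
There is at most one topological solution.
\end{prp}
\begin{prf}
Let $\Ta$ and $\tilde\Ta$ be two of them, and put $f_j=\om_j(\tilde\Ta)-\om_j(\Ta)$. Subtract the two string equations, differentiate once, and set all times except $t_1$ equal to zero. This gives
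\begin{equation}\label{u1}
\p_1f_j=0\quad(0<j<h),\qquad \p_1f_{j+h}=\frac{j+h}{h}f_j\quad(j>0).
\end{equation}
For the rest of the proof we stay on the $t_1$-axis, and we omit $[[t_1]]$ from the notation. By Proposition~\ref{prp-tau}, it is enough to show that $\tilde\Ta=\Ta$ there.

Choose a graded complement $\fm$ of $\fn+(\cH\cap L^{<0})$ in $L^{<0}$, and write
\[
\tilde\Ta=e^Ne^U\,\Ta\,e^S,\qquad N\in\fn,\quad U\in\fm,\quad S=\sum_{j\in\sE_{>0}}s_j\Ld_{-j}.
\]
This can be solved degree by degree: in degree $-k$, the logarithm of the right-hand side is $(N+U+S)^{(-k)}$ plus an expression in $\Ta$ and the components of $N,U,S$ of higher degree.

We first note that
\begin{equation}\label{u2}
f_j=j\,s_j\qquad\text{whenever }U\in L^{<-j}.
\end{equation}
To see this, compute $\tilde\Ta\Ld_j\tilde\Ta^{-1}$ in $\fg$. The factor $e^S$ sends $\Ld_j$ to $\Ld_j-js_jc$ by \eqref{norm}. The factor $e^U$ changes only terms of negative degree. The factor $e^N$ does not change the coefficient of $c$, because $N'=0$.

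Next, both Lax operators $\sL$ and $\tilde\sL$ have the form \eqref{Lax}, and conjugation by $e^{-N}$ preserves this form. Since $e^S(\p_1+\Ld_1)e^{-S}=\p_1+\Ld_1-\p_1S$, we obtain
\begin{equation}\label{u3}
e^U\big(\sL-\Ta(\p_1S)\Ta^{-1}\big)e^{-U}-\sL=e^{-N}\tilde\sL e^N-\sL\in\fb .
\end{equation}

We show by induction on $m\ge0$ that $U\in L^{<-m}$ and $\p_1S\in L^{\le-m}$. This is clear for $m=0$. If it holds for $m$, then the component of degree $-m$ of \eqref{u3} reads
\begin{equation}\label{u4}
[U^{(-m-1)},\Ld_1]-\p_1S^{(-m)}\in\fb\cap L^{-m}.
\end{equation}
If $m<h$, then $\p_1S^{(-m)}=0$ by \eqref{u2} and the first relation in \eqref{u1}. If $m\ge h$, then $\fb\cap L^{-m}=0$, and $\p_1S^{(-m)}=0$ by \eqref{u4} and \eqref{dec}. In both cases \eqref{u4} and Lemma~\ref{lem-b} give $U^{(-m-1)}\in(\fn+\cH)\cap\fm=0$. This completes the induction.

Thus $U=0$ and $\p_1S=0$. By \eqref{u2}, every $f_j=js_j$ is constant, so the second relation in \eqref{u1} forces $S=0$. Now $\tilde\Ta=e^N\Ta$, and $e^N=\Id$ because both $\Ta$ and $\tilde\Ta$ are $\Id+\mathcal O(z^{-1})$.
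\end{prf}

\subsection{The determinant formula}

We can now prove Theorems 3.11 and 4.1 of \cite{CW} together.

\begin{thm}[Cafasso--Wu]\label{mainthm}
For every untwisted affine Kac--Moody algebra $\fg$, the reduced string equation \eqref{red} has exactly one solution $\gm\in\exp L_-$, and this solution has the form \eqref{gamma}. The Drinfeld--Sokolov hierarchy of $\fg$ has exactly one topological solution, and its tau function is
\begin{equation}\label{main}
\log\tau^{\mathrm{top}}=\kappa\log\det\big(\Id-H(J_\gm)\widetilde H(J_\gm^{-1})\big),\qquad J_\gm=g^{-1}\gm .
\end{equation}
\end{thm}
\begin{prf}
Proposition~\ref{prp-gm} provides a solution of \eqref{red} of the form \eqref{gamma}. By Proposition~\ref{prp-string}, the inverse of any solution of \eqref{red} is the initial value of a topological solution. By Proposition~\ref{prp-unique} there is only one topological solution, and hence only one $\gm$. Formula \eqref{main} is then given by Proposition~\ref{prp-tau}.
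\end{prf}

\begin{rmk}
In \cite{CW} the formula is written with a grading parameter $\ld$, that is, for the symbol
\[
J^\ld=\exp\Big(-\sum_{j\in\sE_{>0}}\ld^jt_j\Ld_j\Big)\exp\Big(-\sum_{i\ge1}\ld^{i(h+1)}Y_{-i(h+1)}\Big).
\]
This version is equivalent to \eqref{main}. The automorphism $\varphi(z)\mapsto\ld^\rho\varphi(\ld^hz)\ld^{-\rho}$ multiplies $L^k$ by $\ld^k$, so it takes $J^\ld$ to $J_\gm$ evaluated at the times $\ld^{2j}t_j$. On Toeplitz matrices it acts as conjugation by the block diagonal matrix $\mathrm{diag}(\ld^{\rho+hr})_{r\ge0}$, which changes neither $Z$ nor its finite truncations. Hence
\[
\kappa\log Z(J^\ld)=\log\tau^{\mathrm{top}}\big|_{t_j\mapsto\ld^{2j}t_j}.
\]
Each power of $\ld$ involves only finitely many monomials in $\bt$, so the truncated determinants also converge in the $\ld$-adic sense of \cite{CW}.
\end{rmk}

\begin{rmk}
The proof of Proposition~\ref{prp-string} uses only that $\gm^{-1}(\nabla-\Ld_1)\gm\in d+L_+$. This says that the subspace $\gm\,\C^n[z]$ is stable under the Kac--Schwarz operator $\nabla-\Ld_1$. Therefore this weaker condition already characterizes $\gm$ in $\exp L_-$, which is the uniqueness statement needed in \cite{Luu}.
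\end{rmk}

\section{Example: the $A_1$ case}

Here $h=2$, $\kappa=1$, $\rho=\mathrm{diag}(-\frac12,\frac12)$ and $\Ld_j=\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)^j$ for odd $j$. In the proof of Proposition~\ref{prp-gm} the first conjugation can be made with
\[
U=\frac18\begin{pmatrix}0&z^{-1}\\-z^{-2}&0\end{pmatrix},\qquad [\Ld_1,U]=\frac{\rho}{2z}.
\]
It produces $Q^{(-5)}=-U'+\frac1{4z}[U,\rho]$, whose component in $\cH$ is $-\frac1{32}\Ld_{-5}$. So $S^{(-3)}=\frac1{48}\Ld_{-3}$, and the leading term of $\log\gm$ is
\[
y=U+\frac1{48}\Ld_{-3}=\frac1{48}\begin{pmatrix}0&7z^{-1}\\-5z^{-2}&0\end{pmatrix}.
\]
By \eqref{om}, $\p_3\log\tau^{\mathrm{top}}|_{\bt=0}=\la y',\Ld_3\ra=\frac1{16}$. Together with \eqref{string} this gives
\[
\log\tau^{\mathrm{top}}=\frac{t_1^3}{12}+\frac{t_3}{16}+\cdots,
\]
the first terms of the Witten--Kontsevich free energy, in agreement with \cite[Section~5.1]{CW}.

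\end{document}
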